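\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\Eex}{\EE^{\mathrm{ex}}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Rz}{\textbf{R0}$^\ast$}
\newcommand{\Rt}{\textbf{R3}}
\newcommand{\Rtp}{\textbf{R3}$^+$}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\row}[2]{\begin{psmallmatrix}#1&#2\end{psmallmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
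\DeclareMathOperator{\cone}{cone}

\title[The obscure axiom via sheaves]{The obscure axiom for one-sided exact categories via sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quillen's obscure axiom can fail in a one-sided exact category. Henrard and van Roosmalen showed that it is equivalent to eight other conditions, among them the nine lemma. They gave a similar list, containing the snake lemma, for a stronger version of the axiom.

We give a short proof of both theorems. A sequence becomes short exact in the category of sheaves for the deflation topology exactly when adding a trivial sequence $A=A\to 0$ turns it into a conflation. The obscure axiom, and each of the eight conditions, says that such sequences were conflations to begin with.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The axioms of an exact category \cite{Quillen} concern a class of kernel-cokernel pairs, the \emph{conflations}. Half of them are about the kernels (\emph{inflations}) and half about the cokernels (\emph{deflations}). Keeping only the second half leads to the \emph{deflation-exact} categories of \cite{BC,Rosenberg,Rump}. One axiom changes its status in the process. The \emph{obscure axiom} \Rt{} asks that a morphism $g$ with a kernel be a deflation as soon as some composition $gs$ is one. In an exact category this follows from the other axioms \cite[appendix~A]{Keller}, whereas in a deflation-exact category it can fail \cite[\S7.2]{HR}.

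In \cite{HR}, Henrard and van Roosmalen determined what is gained by imposing this axiom. The purpose of this paper is to give a short proof of their result. All terminology is recalled in \S\ref{section:Preliminaries}. The statements for inflation-exact categories follow by duality.

\subsection{Homological characterizations of the obscure axiom}

The main theorem is the following. We keep the original numbering of the conditions, and correct two misprints in (6).

\begin{theorem}[{\cite[theorem~1.1]{HR}}]\label{theorem:R3}
For a deflation-exact category $\EE$ with axiom \Rz, the following are equivalent:
\begin{enumerate}
\item $\EE$ satisfies axiom \Rt.
\item $\EE$ satisfies the nine lemma.
\item Every retract of a conflation is a conflation.
\item Every direct summand of a conflation is a conflation.
\item A morphism $g\colon Y\to Z$ which has a kernel is a deflation whenever $\row{0}{g}\colon A\oplus Y\to Z$ is a deflation for some $A$.
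\item A morphism $g$ which has a kernel is a deflation if and only if $gp$ is a deflation for some deflation $p$.
\item The conflations of $\EE$ are precisely the sequences $X\to Y\to Z$ in $\EE$ that extend to a triangle $X\to Y\to Z\to\Sigma X$ in $\Db(\EE)$.
\item The conflations of $\EE$ are precisely the sequences in $\EE$ that are conflations in the exact hull $\Eex$.
\item $\EE$ is fully exact in its weak idempotent completion $\widehat{\EE}$.
\end{enumerate}
\end{theorem}

Dropping the requirement that $g$ have a kernel turns axiom \Rt{} into the stronger axiom \Rtp. Our argument also gives the companion theorem for this axiom.

\begin{theorem}[{\cite[theorem~1.2]{HR}}]\label{theorem:R3plus}
For a deflation-exact category $\EE$ with axiom \Rz, the following are equivalent:
\begin{enumerate}
\item $\EE$ satisfies axiom \Rtp.
\item $\EE$ satisfies axiom \Rt{} and is weakly idempotent complete.
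\item A morphism $g\colon Y\to Z$ is a deflation whenever $\row{0}{g}\colon A\oplus Y\to Z$ is a deflation for some $A$.
\item A morphism $g$ is a deflation if and only if $gp$ is a deflation for some deflation $p$.
\item $\EE$ has the ker-coker-sequence property.
\item $\EE$ satisfies the snake lemma (equivalently, the short snake lemma).
\item If $g'r=r'g$, where $r,r'$ are retractions and $g$ is a deflation, then $g'$ is a deflation.
\item If $g\oplus g'$ is a deflation, then so are $g$ and $g'$.
\end{enumerate}
\end{theorem}

Both theorems are proved in \S\ref{section:Equivalent}. The obscure closures constructed in \cite[\S7]{HR} are a separate topic, which we do not treat.

\subsection{Locally exact sequences}

The deflations of $\EE$ form a Grothendieck pretopology, and $\EE$ embeds into the abelian category of sheaves on it. We call a sequence in $\EE$ \emph{locally exact} if it becomes a short exact sequence of sheaves. The following statement combines propositions \ref{proposition:LocallyExact} and \ref{proposition:Triangles}; it assumes no form of the obscure axiom beyond \Rz.

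\begin{proposition}\label{proposition:Introduction}
For a sequence $X\xrightarrow{f}Y\xrightarrow{g}Z$ in a deflation-exact category $\EE$ with axiom \Rz, the following are equivalent:
\begin{enumerate}
\item the sequence is locally exact,
\item $f$ is a kernel of $g$, and some composition $gs$ is a deflation,
\item its direct sum with some sequence $A=A\to 0$ is a conflation,
\item it extends to a triangle in $\Db(\EE)$.
\end{enumerate}
\end{proposition}

By (2), axiom \Rt{} says that locally exact sequences are conflations. Under this axiom, the diagram lemmas and closure properties are therefore inherited from an abelian category. Conversely, by (3), each of these properties need only cancel a summand $A=A\to0$ in order to give back axiom \Rt.

The proof in \cite{HR} takes the conditions one at a time. The nine lemma is obtained by diagram arguments modelled on \cite{BB}, together with several results of \cite{BC}, and the snake lemma by repeated use of the nine lemma. For conditions (3), (7) and (8) of theorem \ref{theorem:R3}, results of \cite{HRderived} are invoked. It is remarked in \cite[\S6.1]{HR} that the nine lemma also follows from condition (8), but this route needs the exact structure on $\Eex$ and the analysis of $\Db(\EE)$ in \cite{HRderived}. From the theory of one-sided exact categories, we use only the definitions.

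The ingredients of our proof are known. The embedding into sheaves is the Gabriel--Quillen embedding, and the way we recognize epimorphisms is the usual one from the two-sided case, see \cite[\S A.7]{TT} and \cite[appendix~A]{Buhler}. One-sided versions were studied by Rosenberg \cite{Rosenberg} (see also \cite[remark~3.3]{BC}) and by Kaledin and Lowen \cite{KL}. When $\EE$ has all kernels and satisfies axiom \Rt, an embedding into an abelian category which reflects exactness is constructed in \cite[\S3]{HKRW}. The passage from $gs$ to $\row{0}{g}$ is taken from \cite[proposition~3.4]{HR}, and the equivalence $(3)\Leftrightarrow(4)$ above is contained in \cite[proposition~1.4]{HR}, where it is derived from theorem \ref{theorem:R3}. Our contribution is to prove proposition \ref{proposition:Introduction} first, and to read off the theorems from it.

\section{Preliminaries}\label{section:Preliminaries}

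We collect the definitions, following \cite{HR}, and the standard facts on abelian categories and sheaves that will be used. We take $\EE$ to be small. This is no restriction, as one may enlarge the universe without affecting the statements to be proved.

\subsection{One-sided exact categories}

\begin{definition}
Let $\EE$ be an additive category with a class of kernel-cokernel pairs $X\infl Y\defl Z$ which is closed under isomorphisms. We call these pairs \emph{conflations}, their first maps \emph{inflations}, and their second maps \emph{deflations}. We say that $\EE$ is \emph{deflation-exact with axiom} \Rz{} if the following hold.
\begin{itemize}
\item[\Rz] Every morphism $A\to 0$ is a deflation.
\item[\textbf{R1}] A composition of deflations is a deflation.
\item[\textbf{R2}] A deflation has a pullback along any morphism, and this pullback is a deflation.
\end{itemize}
The two versions of the obscure axiom read as follows.
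\begin{itemize}
\item[\Rt] If $gs$ is a deflation and $g$ has a kernel, then $g$ is a deflation.
\item[\Rtp] If $gs$ is a deflation, then $g$ is a deflation.
\end{itemize}
\end{definition}

From here on, $\EE$ satisfies axioms \Rz, \textbf{R1} and \textbf{R2}. A projection $A\oplus Y\to Y$ is a pullback of $A\to 0$, and hence a deflation. Consequently, isomorphisms are deflations and split sequences are conflations. If $p$ is a deflation, then so is $p\oplus 1_Y$, being the pullback of $p$ along a projection.

A morphism is \emph{admissible} if it factors as $X\defl I\infl Y$. Its kernel is then that of $X\defl I$, its image is $I$, and its cokernel is that of $I\infl Y$. Inflations, deflations and zero morphisms are admissible. A complex $C$ is \emph{acyclic} if it is spliced together from conflations $I^n\infl C^n\defl I^{n+1}$.

\subsection{The derived category and the exact hull}

The category $\Db(\EE)$ is the Verdier quotient of the bounded homotopy category $\Kb(\EE)$ by the triangulated subcategory generated by the acyclic complexes. Objects of $\EE$ are viewed as complexes in degree zero, and ``triangle'' means distinguished triangle. The \emph{exact hull} $\Eex$ is the extension closure of $\EE$ in $\Db(\EE)$. Its conflations are, by definition, the sequences that extend to a triangle.

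\subsection{The weak idempotent completion}

An additive category is \emph{weakly idempotent complete} if all retractions have kernels. The \emph{weak idempotent completion} $\widehat{\EE}$ is the full subcategory of the idempotent completion of $\EE$ on the objects $Y$ such that $Y\oplus B$ lies in $\EE$, up to isomorphism, for some $B\in\EE$. Its conflations are the direct summands of conflations of $\EE$. We say that $\EE$ is \emph{fully exact} in $\widehat{\EE}$ if every conflation $X\infl Y\defl Z$ of $\widehat{\EE}$ with $X,Z\in\EE$ is isomorphic to a conflation of $\EE$. In other words, $\EE$ is extension-closed and carries the induced conflations.

\subsection{The diagram lemmas}\label{subsection:DiagramLemmas}

The \emph{nine lemma} is the following assertion: in a commutative $3\times3$ diagram whose columns are conflations and whose middle row composes to zero, if two rows are conflations, then all three are.

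The \emph{ker-coker-sequence property} asserts that, whenever $u$, $v$ and $vu$ are admissible, the induced complex
\[0\to\ker u\to\ker vu\to\ker v\to\coker u\to\coker vu\to\coker v\to0\]
is acyclic.

The \emph{snake lemma} concerns a commutative diagram of admissible morphisms
\[\xymatrix@R=16pt{
A_1\ar[r]^{\alpha}\ar[d]_{f_1}&A_2\ar@{->>}[r]\ar[d]_{f_2}&A_3\ar[d]_{f_3}\\
B_1\ar@{>->}[r]&B_2\ar[r]^{\beta}&B_3}\]
in which $\im\alpha\to A_2\to A_3$ and $B_1\to B_2\to\im\beta$ are conflations. Writing $K_i=\ker f_i$ and $C_i=\coker f_i$, it asserts that there is a natural morphism $\delta$ which, together with the induced maps, gives an acyclic complex
\[0\to\ker\alpha\to K_1\to K_2\to K_3\xrightarrow{\delta}C_1\to C_2\to C_3\to\coker\beta\to0.\]
The \emph{short snake lemma} is the case where both rows are conflations.

In an abelian category, all of these are classical; see, for instance, \cite[\S3 and \S8]{Buhler}. (Exactness at $\ker\alpha$ and $K_1$ holds because $B_1\to B_2$ being monic gives $\ker\alpha\subseteq K_1$; the other end is dual.)

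\subsection{Abelian sheaves}\label{subsection:Sheaves}

The deflations contain the isomorphisms and satisfy axioms \textbf{R1} and \textbf{R2}. Taken as one-element coverings, they thus form a Grothendieck pretopology on $\EE$. We write $\Sh(\EE)$ for the category of sheaves of abelian groups on this site. We need three facts, which hold on any site \cite[tag~03CN]{Stacks}:
\begin{itemize}
\item $\Sh(\EE)$ is abelian;
\item kernels in $\Sh(\EE)$ are computed objectwise;
\item $\phi\colon F\to G$ is an epimorphism if and only if every section of $G$ lifts locally: for each $z\in G(T)$ there is a deflation $p\colon T'\defl T$ such that $G(p)(z)$ lies in the image of $F(T')\to G(T')$.
\end{itemize}

\section{Locally exact sequences}\label{section:LocallyExact}

In this section, we prove proposition \ref{proposition:Introduction}. Neither axiom \Rt{} nor axiom \Rtp{} is assumed. We write $h(X)=\Hom_\EE(-,X)$, and begin by describing the kernels and the epimorphisms among these functors.

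\begin{lemma}\label{lemma:Embedding}
Each $h(X)$ is a sheaf, and $h\colon\EE\to\Sh(\EE)$ is additive and fully faithful. A morphism $f$ is a kernel of $g$ if and only if $h(f)$ is a kernel of $h(g)$.
\end{lemma}

\begin{proof}
Let $p\colon T'\defl T$ be a deflation with kernel $k\colon K\to T'$, and let $x\colon T'\to X$ have equal compositions with the two projections $T'\times_TT'\to T'$. Precomposing with $(k,0)\colon K\to T'\times_TT'$ gives $xk=0$, so $x$ factors uniquely through $p=\coker k$. This is the sheaf condition. The other claims follow from the Yoneda lemma and the definition of a kernel.
\end{proof}

\begin{lemma}\label{lemma:Epimorphisms}
For a morphism $g\colon Y\to Z$ in $\EE$, the following are equivalent:
\begin{enumerate}
\item $h(g)$ is an epimorphism,
\item $gs$ is a deflation for some $s\colon A\to Y$,
\item $\row{0}{g}\colon A\oplus Y\to Z$ is a deflation for some $A$.
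\end{enumerate}
\end{lemma}

\begin{proof}
Condition (2) says that the section $1_Z$ of $h(Z)$ lifts locally, so it follows from (1). Given (2), we use the factorization
\[\begin{pmatrix}0&g\end{pmatrix}=
\begin{pmatrix}1&0\end{pmatrix}
\begin{pmatrix}1&g\\0&1\end{pmatrix}
\begin{pmatrix}gs&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-s&1\end{pmatrix}\]
from \cite[proposition~3.4]{HR}. The factors are a projection, the deflation $gs\oplus1_Y$, and two isomorphisms, so axiom \textbf{R1} gives (3). Given (3) and any $z\colon T\to Z$, the pullback of $\row{0}{g}$ along $z$ is a deflation $p\colon T'\defl T$ such that $zp$ factors through $g$. This gives (1).
\end{proof}

\begin{definition}
A sequence $\sigma=(X\xrightarrow{f}Y\xrightarrow{g}Z)$ in $\EE$ is \emph{locally exact} if $0\to h(X)\to h(Y)\to h(Z)\to0$ is exact in $\Sh(\EE)$. For $A\in\EE$, we denote by $\sigma_A$ the direct sum of $A=A\to0$ and $\sigma$, that is,
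\[\sigma_A=\Bigl(A\oplus X\xrightarrow{1\oplus f}A\oplus Y\xrightarrow{\row{0}{g}}Z\Bigr).\]
\end{definition}

\begin{proposition}\label{proposition:LocallyExact}
For a sequence $\sigma=(X\xrightarrow{f}Y\xrightarrow{g}Z)$ in $\EE$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is locally exact,
\item $f$ is a kernel of $g$, and some composition $gs$ is a deflation,
\item $\sigma_A$ is a conflation for some $A\in\EE$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $f$ is a kernel of $g$ if and only if $1_A\oplus f$ is a kernel of $\row{0}{g}$, and apply lemmas \ref{lemma:Embedding} and \ref{lemma:Epimorphisms}.
\end{proof}

Comparing (1) and (2) gives the form of the obscure axiom that we will use.

\begin{corollary}\label{corollary:R3}
Conflations are locally exact. Axiom \Rt{} holds if and only if every locally exact sequence is a conflation.
\end{corollary}

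\begin{proposition}\label{proposition:Triangles}
A sequence $\sigma=(X\xrightarrow{f}Y\xrightarrow{g}Z)$ in $\EE$ is locally exact if and only if it extends to a triangle in $\Db(\EE)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be locally exact, and choose $A$ such that $\sigma_A$ is a conflation. As a complex, $\sigma$ is homotopy equivalent to the acyclic complex $\sigma_A$, and so it vanishes in $\Db(\EE)$. Up to signs, $\sigma$ is the cone of the chain map $\cone(f)\to Z$ given by $g$. This map is therefore invertible in $\Db(\EE)$, and it carries the standard triangle on $f$ to a triangle extending $\sigma$.

For the converse, corollary \ref{corollary:R3} shows that $h$ sends acyclic complexes to exact complexes of sheaves. Hence, the cohomological functor $C\mapsto H^0(h(C))$ on $\Kb(\EE)$ descends to $\Db(\EE)$. It restricts to $h$ on $\EE$, and it vanishes on $\Sigma^{-1}Z$ and $\Sigma X$. Applied to a triangle extending $\sigma$, it gives the exact sequence $0\to h(X)\to h(Y)\to h(Z)\to0$.
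\end{proof}

\section{Equivalent forms of the obscure axiom}\label{section:Equivalent}

We now deduce the two theorems of the introduction, grouping together the conditions that are handled in the same way.

\subsection{Axiom \Rt}

The numbers in this subsection refer to theorem \ref{theorem:R3}. By corollary \ref{corollary:R3}, we may read (1) as ``locally exact sequences are conflations''.

\begin{proof}[Proof of $(1)\Leftrightarrow(2)$]
Apply $h$ to a diagram as in the nine lemma, with two rows conflations. By the nine lemma in $\Sh(\EE)$, the remaining row is locally exact, so (1) implies (2). Conversely, let $\sigma=(X\to Y\to Z)$ be locally exact, and choose $A$ such that $\sigma_A$ is a conflation. In the diagram
\[\xymatrix@R=16pt{
A\ar@{=}[r]\ar[d]&A\ar[r]\ar[d]&0\ar[d]\\
A\oplus X\ar[r]\ar[d]&A\oplus Y\ar[r]\ar[d]&Z\ar@{=}[d]\\
X\ar[r]&Y\ar[r]&Z}\]
the columns and the top row are split, and the middle row is $\sigma_A$. By (2), the bottom row $\sigma$ is a conflation.
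\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$]
A retract of a short exact sequence of sheaves is short exact, so a retract of a conflation is locally exact. This gives the first implication. The second holds as direct summands are retracts, and the third as a locally exact $\sigma$ is a direct summand of a conflation $\sigma_A$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(6)\Rightarrow(5)\Rightarrow(1)$]
The ``if'' part of (6) is a special case of axiom \Rt; for the ``only if'' part, take $p=1$. Taking for $p$ the projection $A\oplus Y\defl Y$ gives (5). The last implication follows from lemma \ref{lemma:Epimorphisms}.
\end{proof}

\begin{proof}[Proof of $(1)\Leftrightarrow(7)\Leftrightarrow(8)$]
The first equivalence follows from proposition \ref{proposition:Triangles}, and the second from the definition of the conflations of $\Eex$.
\end{proof}

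\begin{proof}[Proof of $(1)\Rightarrow(9)\Rightarrow(4)$]
Assume (1). Let $\sigma=(X\to Y\to Z)$ be a direct summand in $\widehat{\EE}$ of a conflation $\tau$ of $\EE$, with $X,Z\in\EE$. Choose $B\in\EE$ with $Y\oplus B\in\EE$, and put $\rho=(0\to B=B)$. As $\EE$ is full in $\widehat{\EE}$, the sequence $\sigma\oplus\rho$ is a retract in $\EE$ of the locally exact sequence $\tau\oplus\rho$. It is therefore locally exact, and hence a conflation of $\EE$. By axiom \textbf{R1}, the projection $Y\oplus B\defl Z\oplus B\defl B$ is a deflation, so it has a kernel in $\EE$. Kernels of retractions are preserved by additive functors, so this kernel is isomorphic to $Y$. We may thus assume that $Y\in\EE$, and the same argument with $B=0$ shows that $\sigma$ is a conflation of $\EE$. This proves (9).

Finally, a direct summand in $\EE$ of a conflation is, by definition, a conflation of $\widehat{\EE}$. Hence, (9) implies (4).
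\end{proof}

This completes the proof of theorem \ref{theorem:R3}.

\begin{remark}
The proof of $(2)\Rightarrow(1)$ uses only diagrams with split columns. This special case of the nine lemma therefore implies the general one.
\end{remark}

\subsection{Axiom \Rtp}

The numbers now refer to theorem \ref{theorem:R3plus}. By lemma \ref{lemma:Epimorphisms}, conditions (1) and (3) both say that $g$ is a deflation whenever $h(g)$ is an epimorphism. In particular, they are equivalent. We show that each of the other conditions follows from (1) and implies (3).

For the diagram lemmas, we need one more observation. The induction in its proof also appears in \cite[\S3.1]{HRpre}.

\begin{lemma}\label{lemma:Acyclic}
Assume axiom \Rtp. If $C$ is a bounded complex in $\EE$ and $h(C)$ is exact, then $C$ is acyclic.
\end{lemma}

\begin{proof}
The complex $h(C)$ is spliced from short exact sequences $0\to F^n\to h(C^n)\to F^{n+1}\to0$, and $F^n=0$ for large $n$. Suppose that $F^{n+1}\cong h(I^{n+1})$. The epimorphism $h(C^n)\to h(I^{n+1})$ then comes from a deflation $C^n\defl I^{n+1}$, whose kernel $I^n$ satisfies $F^n\cong h(I^n)$. By descending induction, $C$ is spliced from conflations.
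\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$]
Axiom \Rtp{} contains axiom \Rt. It also makes every retraction a deflation, so that retractions have kernels. Now assume (2), and let $\row{0}{g}$ be a deflation with kernel $\begin{psmallmatrix}a\\y\end{psmallmatrix}\colon K\to A\oplus Y$. The inclusion $A\to A\oplus Y$ factors through $K$, so $a$ is a retraction and has a kernel. Morphisms $T\to\ker a$ correspond to pairs $(u,v)\colon T\to A\oplus Y$ with $gv=0$ and $u=0$. Thus, $\ker a\to K\to Y$ is a kernel of $g$, and $g$ is a deflation by axiom \Rt.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(4)\Rightarrow(3)$]
The ``if'' part of (4) is a special case of axiom \Rtp, and the ``only if'' part holds with $p=1$. For (3), take for $p$ the projection $A\oplus Y\defl Y$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(7)\Rightarrow(8)\Rightarrow(3)$]
In the setting of (7), the morphism $h(g')h(r)=h(r')h(g)$ is an epimorphism, and hence so is $h(g')$. By (1), $g'$ is a deflation. Taking projections for $r$ and $r'$ gives (8). As $\row{0}{g}$ is the direct sum of $A\to0$ and $g$, condition (8) gives (3).
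\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(5)\Rightarrow(3)$ and $(1)\Rightarrow(6)\Rightarrow(3)$]
Since conflations are locally exact, $h$ preserves the kernel, image and cokernel of an admissible morphism. Apply $h$ to the data of the ker-coker sequence or of the snake lemma, and form the corresponding exact sequence in $\Sh(\EE)$. Its terms are the images under $h$ of the terms listed in \S\ref{subsection:DiagramLemmas}. As $h$ is fully faithful, the sequence comes from a complex in $\EE$, natural in the data. Assuming (1), this complex is acyclic by lemma \ref{lemma:Acyclic}. This proves (5) and both forms of (6).

Conversely, let $d=\row{0}{g}$ be a deflation with kernel $\begin{psmallmatrix}a\\y\end{psmallmatrix}\colon K\to A\oplus Y$. We apply either the ker-coker-sequence property to the pair $A\infl A\oplus Y\xrightarrow{d}Z$, whose composition is zero, or the short snake lemma to
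\[\xymatrix@R=16pt{
A\ar@{>->}[r]\ar[d]_{0}&A\oplus Y\ar@{->>}[r]\ar[d]^{d}&Y\ar[d]\\
Z\ar@{=}[r]&Z\ar@{->>}[r]&0.}\]
In both cases, we obtain an acyclic complex $0\to A\to K\xrightarrow{y}Y\to Z\to0$. Hence, $y$ has a cokernel, and this cokernel is a deflation. Since $\row{0}{g}$ is a cokernel of $\begin{psmallmatrix}a\\y\end{psmallmatrix}$, a morphism $t\colon Y\to T$ satisfies $ty=0$ if and only if $\row{0}{t}=u\row{0}{g}$ for a unique $u$. So $g$ is a cokernel of $y$, and hence a deflation.
\end{proof}

This completes the proof of theorem \ref{theorem:R3plus}.

\end{document}
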